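\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Kinf}{\mathcal K_\infty}
\newcommand{\PD}{\mathcal P}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Converse Lyapunov and small-gain theorems for interconnected parabolic systems: a steady-state approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
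Stability of interconnected parabolic equations is usually proved with a convex sum-type Lyapunov function of the reaction terms or with a small-gain condition. Both tests work for all diffusion coefficients. We prove that, for stability independent of the coefficients, they are also necessary. On any smooth bounded domain of dimension at least two, a dissipation inequality holds at all steady states, for all spatially varying diffusion coefficients, if and only if it has a convex sum-type storage function. The gains are unchanged, and no growth or monotonicity condition is imposed. For Lipschitz reaction terms this characterizes diffusion-independent input-to-state stability (ISS) and integral ISS in $L_p$, $1<p<\infty$. In $L_\infty$, diffusion-independent ISS is equivalent to a small-gain condition and to the existence of a max-type Lyapunov function. We also show that robust absence of stationary patterns forces all bounded solutions to obey an ISS estimate. As an application, we find the largest growth rate that heterogeneous diffusion can induce in a linear system.
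\end{abstract}

\section{Introduction}

Input-to-state stability (ISS) \cite{Son89} and integral input-to-state stability (iISS) \cite{ASW00} make it possible to deduce the stability of an interconnection from estimates for its components. The resulting Lyapunov functions come in two forms. For ISS components one takes a maximum of rescaled Lyapunov functions \cite{DRW10}. For iISS components one takes a sum of integrals of increasing functions \cite{IJ09,IJDR13}.

These constructions were carried over to partial differential equations in \cite{DM13,MI15}; see \cite{MP20} for a survey. In \cite{MI15}, Mironchenko and Ito integrated a convex Lyapunov function of the reaction term over the spatial domain, and combined two subsystems by a sum-type formula under a small-gain condition. They stressed that the outcome depends on the state space. Related sufficient conditions are standard for reaction-diffusion systems. They include convex separable Lyapunov functions \cite{FHM97}, diagonal stability \cite{JAS08}, weighted $L_p$ contraction \cite{AS13} and invariant rectangles \cite{CCS77}. It is natural to ask how much these methods lose. If no function of the prescribed form exists, is the system at fault, or only the method?

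The converse results known to us do not answer this question. Converse ISS Lyapunov theorems in Banach spaces \cite{MW18,BM26} give functionals defined through trajectories, with no local or separable structure. Separable converse theorems concern monotone systems, and can fail even for them \cite{DIRR15}. The necessity of the small-gain condition in \cite{IJ09} refers to the worst subsystems compatible with given supply rates, and not to a given nonlinearity. It is known that unequal diffusion restricts the shape of an invariant region or of a Lyapunov density \cite{CCS77,FHM97}, but this does not show that one exists. Finally, in Turing's setting of constant diffusion coefficients \cite{Tur52}, stability of a linear system for all coefficients does not imply diagonal stability \cite{Cro78}.

This paper shows that the methods become exact once the diffusion coefficients may vary in space. We treat any number of scalar subsystems with a fixed nonlinear coupling and prove the following.
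\begin{itemize}
\item An integral inequality that holds at all \emph{steady states} has a convex sum-type storage function with the same supply rate. It therefore holds along all trajectories, even for rough, anisotropic and time-dependent coefficients (Theorem~\ref{thm:main}).
\item Diffusion-independent ISS in $L_p$, $p<\infty$, forces a convex sum-type Lyapunov function to exist (Corollary~\ref{cor:converse}). For Lipschitz reaction terms and $p>1$, such a function characterizes both ISS and iISS (Theorem~\ref{thm:Lp}).
\item If no choice of coefficients supports a stationary pattern, and this survives small changes of the reaction terms, then no choice supports bounded oscillations or chaos either (Theorem~\ref{thm:pattern}).
\item In $L_\infty$, a small-gain condition and a max-type Lyapunov function are necessary and sufficient (Theorem~\ref{thm:sup}).
\end{itemize}
Thus the state space determines the form of the Lyapunov function, as shown in Table~\ref{tab}.

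\begin{table}[t]
\centering
\caption{Exact tests for diffusion-independent stability.}\label{tab}
\begin{tabular}{lll}
\hline
State space & Lyapunov function & Test\\
\hline
$L_p$, $1<p<\infty$ & $\int_\Omega\sum_iV_i(x_i(l))\,dl$, $V_i$ convex & steady-state gain\\
$L_\infty$ & $\sup_l\max_iV_i(x_i(l))$ & small-gain condition\\
\hline
\end{tabular}
\end{table}

The main observation is that the convex dual of a sum-type Lyapunov function is an equilibrium of a finite network, and that every such network can be built inside a given domain. The ingredients have precedents. Separation arguments underlie the test for diagonal stability in \cite{BBP78}, the lossless S-procedure \cite{MT93} and the Hahn--Banach approach to thermodynamics \cite{FL83}. High-contrast coefficients were used to reduce parabolic equations to finite-dimensional ones in \cite{Fus87}, and to realize nonlocal Dirichlet forms in three dimensions in \cite{CS02}. We prove the version needed here, which includes the plane.

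Section~\ref{sec:problem} fixes the setting, and Section~\ref{sec:net} constructs the networks. Section~\ref{sec:sum} contains the converse theorem for sum-type functions. Sections~\ref{sec:Lp} and~\ref{sec:sup} treat the state spaces $L_p$ and $L_\infty$. Examples follow in Section~\ref{sec:ex}, and Section~\ref{sec:conc} discusses the scope of the results.

\subsection*{Notation}

We write $\R_+=[0,\infty)$ and $\one=(1,\dots,1)$. Inequalities between vectors are componentwise. Unless stated otherwise, $|y|$ is the Euclidean norm. For a set, $|\cdot|$ is its volume or surface area. The norm of $L_p(\Omega)$ is $\|\cdot\|_p$. A \emph{box} is a product of compact intervals, possibly degenerate, each containing $0$. Domains are connected. The constant $C$ may change from line to line.

The class $\PD$ consists of the continuous functions $\R_+\to\R_+$ that vanish exactly at $0$. Its strictly increasing members form $\K$, and the unbounded members of $\K$ form $\Kinf$. The class $\mathcal L$ consists of the continuous functions that decrease strictly to $0$. A continuous function $\beta$ is in $\KL$ if $\beta(\cdot,t)\in\K$ for $t\ge0$ and $\beta(r,\cdot)\in\mathcal L$ for $r>0$.

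\section{Problem formulation}\label{sec:problem}

We study the interconnection
\begin{equation}\label{sys}
\frac{\partial x_i}{\partial t}=\dv(a_i\nabla x_i)+f_i(x,v)+w_i,\qquad l\in\Omega,\ t>0,\ i=1,\dots,N,
\end{equation}
with zero flux through $\partial\Omega$. The state is $x(l,t)\in\R^N$. The input $u=(v,w)$ consists of a finite-dimensional vector $v(l,t)$, which may be absent, and an additive disturbance $w(l,t)\in\R^N$. We abbreviate $f(y,0)$ to $f(y)$.

\begin{assumption}
The map $f$ is continuous, $f(0)=0$, and on bounded sets $f$ is Lipschitz in its first argument, uniformly in the second.
\end{assumption}

We fix once and for all a smooth bounded domain $\Omega_0\subset\R^n$ with $n\ge2$.

\begin{definition}
A \emph{medium} is a bounded Lipschitz domain $\Omega$ of any dimension, including one, together with bounded, measurable, uniformly positive definite matrices $a_1(l,t),\dots,a_N(l,t)$. It is \emph{regular} if $\Omega=\Omega_0$ and each $a_i$ is a positive scalar function in $C^\infty(\overline{\Omega_0})$, independent of $t$. We denote the class of all media by $\mathcal M$ and that of regular media by $\mathcal R$. The class $\mathcal R^*$ is defined like $\mathcal R$, with all dilates $c\Omega_0$, $c>0$, allowed as domains.
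\end{definition}

Initial states are bounded and measurable, and so are inputs on bounded time intervals. A \emph{solution} is a weak solution that is bounded and belongs to $C([0,T],L_2)\cap L_2(0,T;H^1)$ on every compact interval $[0,T]$ of existence. The scalar diffusion equations generate contractions in every $L_p$. Hence there is a unique maximal solution, and it continues as long as it stays bounded. A \emph{steady state} is a time-independent classical solution $x\in C^2(\overline\Omega)$ with a time-independent continuous input $u$.

\begin{definition}
Let $1\le p\le\infty$ and $\|u\|_U=\|v\|_\infty+\|w\|_p$. System \eqref{sys} is \emph{ISS in $L_p$ over a class of media} if there are $\beta\in\KL$ and $\gamma\in\K$ such that all solutions in all media of the class satisfy
\begin{equation}\label{iss}
\|x(t)\|_p\le\beta(\|x(0)\|_p,t)+\gamma\Big(\operatorname*{ess\,sup}_{t'\le t}\|u(t')\|_U\Big).
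\end{equation}
It is \emph{0-UGAS} (uniformly globally asymptotically stable for zero input) if this holds for $u=0$. It is \emph{iISS} if there are $\alpha\in\Kinf$, $\beta\in\KL$ and $\sigma\in\K$ such that all these solutions satisfy
\[
\alpha(\|x(t)\|_p)\le\beta(\|x(0)\|_p,t)+\int_0^t\sigma(\|u(t')\|_U)\,dt'.
\]
\end{definition}

\begin{definition}
A \emph{multiplier} is a map $\lambda(y)=(\lambda_1(y_1),\dots,\lambda_N(y_N))$ with nondecreasing $\lambda_i:\R\to\R$. It defines a \emph{convex sum-type function} $V$ and a functional $Z$ by
\begin{equation}\label{VZ}
V(y)=\sum_{i=1}^N\int_0^{y_i}\lambda_i(r)\,dr,\qquad Z(x)=\int_\Omega V(x(l))\,dl.
\end{equation}
\end{definition}

The use of these functions rests on a classical inequality.

\begin{lemma}\label{lem:chain}
For every multiplier, every medium, every solution and $t_1<t_2$,
\[
Z(x(t_2))-Z(x(t_1))\le\int_{t_1}^{t_2}\!\!\int_\Omega\lambda(x)\cdot(f(x,v)+w)\,dl\,dt.
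\]
\end{lemma}

\begin{proof}
If $\lambda_i$ is Lipschitz, test the $i$th equation with $\lambda_i(x_i)$ and discard the term $-\int\lambda_i'(x_i)\,a_i\nabla x_i\cdot\nabla x_i\le0$. In general, take a compact interval containing the range of $x_i$, and a countable dense subset containing its endpoints and the discontinuities of $\lambda_i$. Interpolate $\lambda_i$ linearly on finite sets exhausting this subset. The interpolants are nondecreasing, uniformly bounded and converge everywhere, so dominated convergence applies.
\end{proof}

Differential inequalities for $Z$ are understood in this integrated sense.

\section{Finite networks inside a domain}\label{sec:net}

A \emph{network} has $M$ cells with volumes $\pi_m>0$, where $\sum_m\pi_m=|\Omega_0|$. For each subsystem $i$ it has a tree on $\{1,\dots,M\}$ with positive conductances on the edges. A tree with conductances $\kappa$ defines the operator
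\[
(L_\kappa\xi)_m=\frac1{\pi_m}\sum_{m'\sim m}\kappa_{mm'}(\xi_m-\xi_{m'}),\qquad\xi\in\R^M.
\]
A network state is $y=(y^1,\dots,y^M)$ with $y^m\in\R^N$. We write $Ly$ for the result of applying the operator of the $i$th tree to the $i$th coordinates, for each $i$.

\begin{lemma}\label{lem:path}
Let $y^m,F^m\in\R^N$ and $\pi_m>0$ satisfy
\begin{equation}\label{dual}
\sum_m\pi_m\varphi(y_i^m)F_i^m\ge0\quad\text{for all $i$ and all nondecreasing }\varphi:\R\to\R.
\end{equation}
For every $\eps>0$ there are distinct points $\tilde y^m$ and a network with volumes proportional to $\pi_m$ such that $|\tilde y^m-y^m|<\eps$ and $|(L\tilde y)^m-F^m|<\eps$ for all $m$.
\end{lemma}

\begin{proof}
Normalize the $\pi_m$ and fix $i$. Number the cells in increasing order of $y_i^m$, breaking ties in increasing order of $F_i^m$. Put $J_k=\sum_{m>k}\pi_mF_i^m$. Constant functions $\varphi$ give $J_0=J_M=0$. Step functions give $J_k\ge0$ whenever $y_i^k<y_i^{k+1}$. Within a block of ties, $J_k$ first increases and then decreases. Hence $J_k\ge0$ for all $k$.

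Move the numbers $y_i^m$ slightly to make them strictly increasing, and join cell $k$ to cell $k+1$ with conductance
\begin{equation}\label{kappa}
\kappa_{k,k+1}=\frac{J_k}{\tilde y_i^{k+1}-\tilde y_i^k}.
\end{equation}
Then $\pi_m(L\tilde y)_i^m=J_{m-1}-J_m=\pi_mF_i^m$. Finally, replace any zero conductance by a sufficiently small positive one.
\end{proof}

Cut $\Omega_0$ by parallel hyperplanes into open sets $E_m$ with $|E_m|=\pi_m$. We identify $\R^M$ with the functions that are constant on each $E_m$, and let $P$ be the orthogonal projection of $L_2(\Omega_0)$ onto them. For a tree with conductances $\kappa$ and a smooth positive function $a$, set
\[
R_\kappa=(1+L_\kappa)^{-1}P,\qquad R_a=(1-\dv a\nabla)^{-1},\qquad\E(\zeta)=\int_{\Omega_0}a|\nabla\zeta|^2\,dl,
\]
where $R_a$ is taken with the Neumann boundary condition.

\begin{lemma}\label{lem:res}
Fix the volumes, a tree, a compact set of positive conductance vectors $\kappa$, and $\eps>0$. There are disjoint domains $D_m\subset\Omega_0$ with $|D_m\triangle E_m|\le\eps$, and a constant $C$, with the following property. For all small $\tau>0$ there is a smooth positive function $a=a_{\tau,\kappa}$, depending continuously on $\kappa$, such that
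\begin{equation}\label{res}
\|R_a-R_\kappa\|_{L_2\to L_2}\le\eps.
\end{equation}
Moreover, every $\zeta\in H^1(\Omega_0)$ that vanishes on at least half of each $D_m$ satisfies
\begin{equation}\label{poin}
\|\zeta\|_2^2\le C\tau\,\E(\zeta),\qquad\|\nabla\zeta\|_2^2\le C\tau^{-1}\E(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the cells.} Choose finitely many disjoint closed balls in each $E_m$, at least one, and label them $m$. Do this so that the balls together cover all of $\Omega_0$ except a set of measure at most $\delta$.

Choose a root of the tree and process the other vertices, children before parents. At vertex $m$, Proposition~\ref{prop:balls} gives a smoothly embedded closed ball $G_m\subset\Omega_0$ that contains all balls labelled $m$ in its interior and avoids the other current balls. Replace the balls labelled $m$ by $G_m$, and give it the label of the parent of $m$. This is where $n\ge2$ is needed.

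Let $D_m$ be the interior of $G_m$, or $\Omega_0$ for the root, with the balls $G_{m'}$ of its children removed. The $D_m$ are smooth domains. For each edge $e=\{m,m'\}$, the domains $D_m$ and $D_{m'}$ share a closed hypersurface $\Gamma_e$. These hypersurfaces are disjoint, and there are no other interfaces. Each $D_m$ contains the balls first chosen in $E_m$, so $|D_m\triangle E_m|\le\delta$.

Let $R_\kappa^D$ be defined like $R_\kappa$, with the cells $D_m$ and their volumes. It is a combination of the rank-one operators $g\mapsto\langle g,1_{D_m}\rangle1_{D_{m'}}$, with coefficients continuous in $\kappa$ and in the volumes. We can therefore fix $\delta\le\eps$ so small that $\|R_\kappa^D-R_\kappa\|\le\eps/2$ for all $\kappa$ under consideration. For the rest of the proof, $\xi\in\R^M$ is identified with $\sum_m\xi_m1_{D_m}$, and
\[
\E_\kappa(\xi)=\sum_{e=\{m,m'\}}\kappa_e(\xi_m-\xi_{m'})^2.
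\]

\emph{Step 2: the coefficient.} Take $\phi\in C_0^\infty(-1,1)$ with $\phi\ge0$ and $\int\phi=1$. Let $r$ be the signed distance to $\Gamma_e$. In the layer $|r|<\tau$ put
\[
\frac1a=\tau+\frac{|\Gamma_e|}{\kappa_e\tau}\,\phi\Big(\frac r\tau\Big),
\]
and outside the layers put $a=1/\tau$. Then $a$ is smooth and $a\ge\tau/C$, which gives the second inequality in \eqref{poin}. The resistance across a layer is
\[
\varrho_e=\int_{-\tau}^\tau\frac{dr}a=\frac{|\Gamma_e|}{\kappa_e}+2\tau^2.
\]
Normal coordinates in the layer have Jacobian $1+O(\tau)$.

\emph{Step 3: comparison of energies.} Let $D_m^\tau$ be $D_m$ with the layers removed. Given $\xi\in\R^M$, let $\zeta=\xi_m$ on $D_m^\tau$. Across each layer, interpolate by a function of $r$ whose derivative is proportional to $1/a$. Then
\begin{equation}\label{up}
\|\zeta-\xi\|_2^2\le C\tau|\xi|^2,\qquad\E(\zeta)\le(1+C\tau)\E_\kappa(\xi).
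\end{equation}

Conversely, given $\zeta\in H^1(\Omega_0)$, let $\xi_m$ be its mean on $D_m^\tau$. The Poincar\'e and trace constants of these domains are bounded for small $\tau$. Since $a=1/\tau$ there,
\[
\|\zeta-\xi_m\|^2_{L_2(D_m^\tau)}+\|\zeta-\xi_m\|^2_{L_2(\partial D_m^\tau)}\le C\tau\E(\zeta).
\]
For $|r|\le\tau$, the Cauchy--Schwarz inequality along the normals gives
\[
\int_{\Gamma_e}|\zeta(\cdot,r)-\zeta(\cdot,-\tau)|^2\le(1+C\tau)\varrho_e\int_{\text{layer }e}a|\nabla\zeta|^2\,dl.
\]
Use this first with $r=\tau$ and then integrated in $r$. Together with the previous estimate, it yields
\begin{equation}\label{low}
\E_\kappa(\xi)\le(1+C\sqrt\tau)\E(\zeta),\qquad\|\zeta-\xi\|_2^2\le C\tau\E(\zeta).
\end{equation}
If $\zeta$ vanishes on half of each $D_m$, then $\|\xi\|_2^2\le2\|\zeta-\xi\|_2^2$. This proves the first inequality in \eqref{poin}.

Finally,
\[
\langle g,R_ag\rangle=\max_{\zeta\in H^1}\big(2\langle g,\zeta\rangle-\|\zeta\|_2^2-\E(\zeta)\big),
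\]
and the same formula holds for $R_\kappa^D$ with $\xi$ and $\E_\kappa$. For $\|g\|_2\le1$, both maximizers have norm and energy at most one. Hence \eqref{up} and \eqref{low} give $|\langle g,(R_a-R_\kappa^D)g\rangle|\le C\sqrt\tau$. Both operators are self-adjoint, so \eqref{res} follows for small $\tau$.
\end{proof}

The next lemma turns a network equilibrium into an exact steady state, provided that small residuals can be corrected by parameters.

\begin{lemma}\label{lem:exact}
Fix the volumes and the trees of a network. For $z$ near $0$ in $\R^{MN}$, let a state $y(z)$, positive conductances $\kappa(z)$ and a map $f_z:\R^N\to\R^N$ depend continuously on $z$. Suppose that the $f_z$ are locally Lipschitz, uniformly in $z$, and that
\begin{equation}\label{resid}
L_{\kappa(z)}y(z)-f_z(y(z))=z,
\end{equation}
where $f_z$ acts on each cell. Then for every $\eps>0$ there are $z$ with $\|z\|_2\le\eps$, a regular medium, and a steady state $x$ for the reaction term $f_z$ and zero input, such that $\|x-y(0)\|_2\le\eps$.
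\end{lemma}

\begin{proof}
Let $K=1+\max_{i,m}|y_i^m(0)|$. Compose $f_z$ with the projection onto $[-K-1,K+1]^N$. Then $f_z$ is bounded, and $G_z(x)=x+f_z(x)$ has a Lipschitz constant $\ell\ge1$ on $L_2$, independent of $z$. Fix a small $\delta>0$. Apply Lemma~\ref{lem:res} to each tree, with the conductances $\kappa(z)$, $\|z\|_2\le\delta$. Let $R_z$ and $R_z^0$ be the resulting componentwise resolvents of the medium and of the network.

On the set $\|z\|_2\le\delta$, $\|q\|_2\le\delta/\ell$, write $x=y(z)+q$ and consider the map
\[
(z,q)\mapsto\Big(P\big[G_z(x)-G_z(y(z))\big],\ (R_z-R_z^0)G_z(x)\Big).
\]
It is continuous and compact. It maps the set into itself if the error in \eqref{res} is small enough. Schauder's theorem gives a fixed point. By \eqref{resid}, $y(z)=R_z^0(G_z(y(z))+z)$, so at the fixed point $y(z)=R_z^0G_z(x)$ and $x=R_zG_z(x)$. That is,
\[
-\dv(a_i\nabla x_i)=f_{z,i}(x).
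\]
For small $\delta$, the function $x$ is as close to $y(0)$ in $L_2$ as we wish.

It remains to remove the truncation. If $\delta$ and the tolerance in Lemma~\ref{lem:res} are small, then $|x_i|\le K$ on at least half of each cell $D_m$ of the $i$th tree, for all small $\tau$. For $k\ge K$ put $\zeta=(x_i-k)_+$ and $\varphi(k)=|\{x_i>k\}|$. By \eqref{poin}, Proposition~\ref{prop:GN} and the equation, for a fixed $b>2$ we have
\[
\|\zeta\|_b^2\le C\tau^{1/2}\E(\zeta)\le C\tau^{1/2}\|\zeta\|_b\,\varphi(k)^{1-1/b}.
\]
Hence $\varphi(k')\le\big(C\tau^{1/2}/(k'-k)\big)^b\varphi(k)^{b-1}$ for $k'>k$. Proposition~\ref{prop:Stamp} gives $x_i\le K+C\tau^{1/2}$, and the same argument applies to $-x_i$. For small $\tau$ the truncation is therefore inactive. By elliptic regularity, $x$ is a classical solution.
\end{proof}

\section{Construction of sum-type Lyapunov functions from steady states}\label{sec:sum}

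We state the converse theorem for a general supply rate $s$, in the language of \cite{Wil72}. No sign condition is placed on storage functions at this stage.

\begin{theorem}\label{thm:main}
For every continuous real function $s(y,u)$, the following are equivalent.
\begin{enumerate}
\item Every steady state in every regular medium satisfies $\int_{\Omega_0}s(x,u)\,dl\ge0$.
\item For each regular medium there is a real-valued functional $S$ of the state such that all solutions satisfy
\begin{equation}\label{diss}
S(x(T))-S(x(0))\le\int_0^T\!\!\int_\Omega s(x,u)\,dl\,dt.
\end{equation}
\item There is a multiplier $\lambda$ such that
\begin{equation}\label{point}
\sum_{i=1}^N\lambda_i(y_i)\big(f_i(y,v)+w_i\big)\le s(y,u)\qquad\text{for all $y$ and }u=(v,w).
\end{equation}
\item There is a convex sum-type function for which \eqref{diss} holds with $S=Z$ in every medium.
\end{enumerate}
\end{theorem}

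\begin{proof}
Lemma~\ref{lem:chain} gives $3\Rightarrow4$. The implications $4\Rightarrow2\Rightarrow1$ are immediate. Assume Item~1.

We first solve \eqref{point} at finitely many pairs $(y^m,u^m)$. Put $F^m=f(y^m,v^m)+w^m$ and $s_m=s(y^m,u^m)$. The set
\[
\big\{(\lambda(y^m)\cdot F^m)_m:\ \lambda\text{ a multiplier}\big\}+\R_+^M
\]
is a polyhedral cone, and so is closed. Suppose that it does not contain $(s_m)_m$. Separation gives $\pi\ge0$ with
\[
\sum_m\pi_ms_m<0,\qquad\sum_m\pi_m\lambda(y^m)\cdot F^m\ge0\quad\text{for all multipliers }\lambda.
\]
Discard the indices with $\pi_m=0$. Then \eqref{dual} holds. Apply Lemma~\ref{lem:path}, and regard $\tilde y$, $\tilde v=(v^m)_m$ and $\tilde w=L\tilde y-f(\tilde y,\tilde v)$ as step functions. For small $\eps$, continuity gives
\begin{equation}\label{neg}
\int_{\Omega_0}s(\tilde y,(\tilde v,\tilde w))\,dl<0.
\end{equation}

By Lemma~\ref{lem:res} there are regular media $a^k$ whose resolvents converge in norm to those of this network. Choose smooth, uniformly bounded functions $g^k\to\tilde y+L\tilde y$ and $v^k\to\tilde v$ in $L_2$, and define
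\[
x_i^k=R_{a_i^k}g_i^k,\qquad w^k=g^k-x^k-f(x^k,v^k).
\]
Then $x^k$ is a steady state with input $(v^k,w^k)$. The maximum principle bounds $x^k$ uniformly, and $x^k\to\tilde y$ in $L_2$. Thus $w^k$ is uniformly bounded and converges to $\tilde w$ in measure. For large $k$, \eqref{neg} contradicts Item~1. Every finite set of the inequalities \eqref{point} is therefore solvable.

For $r\in\R$, take $y=re_i$, $v=0$ and $w=\pm e_i-f(re_i)$, where $e_i$ is the $i$th unit vector. These two instances of \eqref{point} imply a bound $|\lambda_i(r)|\le C_i(r)$ that depends only on $f$ and $s$. Consider the compact product space
\[
\prod_{i=1}^N\prod_{r\in\R}[-C_i(r),C_i(r)].
\]
Each instance of \eqref{point}, and each condition $\lambda_i(r)\le\lambda_i(r')$ with $r<r'$, defines a closed subset. Finitely many of these conditions involve finitely many coordinates. They can be solved together with the bounds on those coordinates, and the other coordinates can be set to zero. By the finite intersection property, all the conditions hold simultaneously.
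\end{proof}

In Item~2 the functional may be nonlocal and may change arbitrarily with the medium. The theorem replaces it by one functional of the form \eqref{VZ}, at no cost in the supply rate. For the supply rates of iISS and ISS we obtain Lyapunov functions.

\begin{corollary}\label{cor:converse}
Let the origin be Lyapunov stable for $\dot y=f(y)$, and let $\alpha\in\PD$, $\sigma\in\K$. All steady states in regular media satisfy $\int\alpha(|x|)\,dl\le\int\sigma(|u|)\,dl$ if and only if there is a multiplier with
\[
\lambda(y)\cdot(f(y,v)+w)\le-\alpha(|y|)+\sigma(|u|)
\]
whose function $V$ is positive definite and radially unbounded.

In particular, suppose that \eqref{sys} with $v=0$ is ISS in $L_p$ over $\mathcal R^*$ for some $p\in[1,\infty)$. Then such a function exists for $v=0$, with $\alpha(r)=r^p$ and $\sigma(r)=\gamma(1)^pr^p$.
\end{corollary}

\begin{proof}
For the first claim, only the properties of $V$ remain to be shown. Solutions of $\dot y=f(y)$ that start near $0$ are bounded. Lemma~\ref{lem:chain} gives $\int_0^\infty\alpha(|y(t)|)\,dt<\infty$, so they tend to $0$ by uniform continuity. It follows that $V(y)>V(0)=0$ for small $y\ne0$. By convexity, $V$ is positive definite and radially unbounded.

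For the second claim, spatially constant solutions show that the origin is stable. Letting $t\to\infty$ in \eqref{iss} gives $\|x\|_p\le\gamma(\|w\|_p)$ at steady states. If $(x,w)$ is a steady state, so is $(x(\cdot/c),w(\cdot/c))$ on the dilated domain, with coefficients $c^2a_i(\cdot/c)$. Both norms are multiplied by $c^{n/p}$. Normalizing $\|w\|_p$ to one, when it is nonzero, we get
\begin{equation}\label{lin}
\|x\|_p\le\gamma(1)\|w\|_p.
\end{equation}
The first claim now applies.
\end{proof}

\section{iISS and ISS of interconnections: $L_p$ state space}\label{sec:Lp}

\subsection{Lipschitz reaction terms with bilinear inputs}

The following class contains the bilinear terms that lead to iISS without ISS in \cite{MI15}.

\begin{theorem}\label{thm:Lp}
Let $1<p<\infty$. Suppose that $y\mapsto f(y)$ is globally Lipschitz and that $|f(y,v)-f(y)|\le|y|\sigma_0(|v|)$ for some $\sigma_0\in\K$. The following are equivalent.
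\begin{enumerate}
\item There is $\gamma\in\K$ such that $\|x\|_p\le\gamma(\|w\|_p)$ for all steady states with $v=0$ in all media of $\mathcal R^*$.
\item System \eqref{sys} is 0-UGAS in $L_p$ over $\mathcal R^*$.
\item There are a convex sum-type function $V\in C^1(\R^N)$ and $c_1,c_2>0$ such that
\[
c_1|y|^p\le V(y)\le c_2|y|^p,\qquad\nabla V(y)\cdot f(y)\le-|y|^p.
\]
\item System \eqref{sys} is iISS in $L_p$ over $\mathcal M$, and for $v=0$ it is ISS in $L_p$ over $\mathcal M$.
\end{enumerate}
In this case $\ln(1+Z)$ is an iISS Lyapunov function in every medium.
\end{theorem}

\begin{proof}
Let $\ell>0$ be a Lipschitz constant of $y\mapsto f(y)$. The implication $4\Rightarrow2$ is immediate.

$2\Rightarrow1$. Choose $T$ with $\beta(1,T)\le1/2$. Let $x\ne0$ be a steady state, dilated so that $\|x\|_p=1$. Let $\hat x$ be the solution with zero input that starts at $x$. Gronwall's inequality gives
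\[
\tfrac12\le\|x-\hat x(T)\|_p\le C\|w\|_p,
\]
with $C$ independent of the medium. Hence $\|x\|_p\le2C\|w\|_p$, and this inequality is invariant under dilation.

$1\Rightarrow3$. Dilation gives \eqref{lin}. Theorem~\ref{thm:main}, applied without $v$, yields a multiplier with
\[
\lambda(y)\cdot(f(y)+w)\le\gamma(1)^p|w|^p-|y|^p.
\]
Since $p>1$, the choice $y=0$ forces $\lambda(0)=0$. Now take $y=re_i$, first with $w=0$ and then with $w=(\ell+1)re_i$. This gives
\[
\ell^{-1}|r|^p\le r\lambda_i(r)\le\gamma(1)^p(\ell+1)^p|r|^p.
\]
For $\theta$ close to $1$ it follows that
\[
\lambda(\theta y)\cdot f(y)\le-\theta^p|y|^p+C|1-\theta||y|^p\le-\tfrac12|y|^p.
\]
Replace $\lambda(y)$ by $2\int\lambda(\theta y)\phi(\theta)\,d\theta$, where $\phi$ is a smooth probability density supported near $1$. The new multiplier is continuous, and its function $V$ satisfies Item~3.

$3\Rightarrow4$. Convexity and the bounds on $V$ give $|\nabla V(y)|\le C|y|^{p-1}$. By Lemma~\ref{lem:chain} and Young's inequality, for some $c>0$,
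\[
\dot Z\le-cZ+C\sigma_0(\|v\|_\infty)Z+C\|w\|_p^p.
\]
For $v=0$ this proves ISS. In general, put $I(t)=C\int_0^t(\sigma_0(\|v\|_\infty)+\|w\|_p^p)\,dt'$. Then $Z(t)\le e^{I(t)}(e^{-ct}Z(0)+I(t))$, and hence
\[
\ln(1+Z(t))\le e^{-ct}Z(0)+2I(t).
\]
This is an iISS estimate. Also, $\frac d{dt}\ln(1+Z)\le-cZ/(1+Z)+\dot I$, which is the iISS dissipation inequality.
\end{proof}

\begin{remark}
It was observed in \cite{MI15} that systems which are iISS but not ISS are hard to find when both the state and the input lie in $L_p$. In the setting of Theorem~\ref{thm:Lp} there are none: with $v=0$, iISS implies Item~2 and therefore ISS.
\end{remark}

\subsection{General reaction terms without stationary patterns}

Uniformity over all dilates forces exponential decay in Theorem~\ref{thm:Lp}. The next result has a qualitative hypothesis on a single domain, and allows any growth of $f$ and any decay rate. We assume that
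\begin{equation}\label{open}
f\text{ maps every neighborhood of $0$ onto a neighborhood of $0$.}
\end{equation}
This holds if $f$ is $C^1$ and $f'(0)$ is invertible. It is also necessary for asymptotic stability of $\dot y=f(y)$ \cite{Bro83}. Following the idea of a stability margin \cite{SW95}, for $\rho\in\PD$ we let $H_\rho$ be the set of smooth maps $h:\R^N\to\R^N$ with $|h(y)|\le\rho(|y|)$.

\begin{theorem}\label{thm:pattern}
Let $v=0$ and $1\le p<\infty$, and assume \eqref{open}. The following statements about \eqref{sys} with reaction terms $f+h$ are equivalent.
\begin{enumerate}
\item There is $\rho\in\PD$ such that, for every $h\in H_\rho$ and every regular medium, the only steady state with $w=0$ is $x=0$.
\item There is $\rho\in\PD$ with the following property. For every box $B$ there are $\beta\in\KL$ and $\gamma\in\K$ such that \eqref{iss} holds for all $h\in H_\rho$, all media with $|\Omega|=1$, and all solutions, as long as they take values in $B$.
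\end{enumerate}
\end{theorem}

\begin{proof}
To prove $2\Rightarrow1$, dilate a steady state to unit volume and let $t\to\infty$. Now assume Item~1. Replacing $\rho(r)$ by $\inf_{r'\ge0}(\rho(r')+|r-r'|)$, we may suppose that $\rho$ is Lipschitz. We prove Item~2 with $\rho/6$.

\emph{Step 1. For every box $Q\ne\{0\}$ there is a multiplier with $\lambda(0)=0$, not identically zero on $Q$, such that}
\begin{equation}\label{weak}
\lambda(y)\cdot f(y)\le-\tfrac12\rho(|y|)|\lambda(y)|,\qquad y\in Q.
\end{equation}
Suppose not. Consider the restrictions to $Q$ of multipliers with $\lambda(0)=0$ and $\max_i\sup|\lambda_i|=1$ on $Q$. The suprema are attained at endpoints, so this set is compact under pointwise convergence. For each of its members there are $y\in Q\setminus\{0\}$ and $F$ with $|F-f(y)|\le\rho(|y|)/2$ and $\lambda(y)\cdot F>0$. By compactness, finitely many pairs $(y^m,F^m)$ suffice for all members.

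The convex cone of vectors $(\lambda(y^m)\cdot F^m)_m$ with $\lambda(0)=0$ therefore misses the open negative orthant. Separate the two sets and discard zero weights. We obtain a nonempty family of $\pi_m>0$ for which \eqref{dual} holds whenever $\varphi(0)=0$.

Put $F^*=\sum_m\pi_mF^m$. If $F^*=0$, then \eqref{dual} holds for all nondecreasing $\varphi$. Otherwise, \eqref{open} gives an arbitrarily small $y^0\ne0$ and $\pi_0>0$ with $\pi_0f(y^0)=-F^*$. Add this point with $F^0=f(y^0)$, and move every coordinate $y_i^m$ that equals $0$ to $y_i^0$. Then
\[
\sum_{m\ge0}\pi_m\varphi(y_i^m)F_i^m=\sum_{m\ge1}\pi_m\big(\varphi(y_i^m)-\varphi(y_i^0)\big)F_i^m\ge0.
\]
Indeed, for small $y^0$ the differences are the values, at the old coordinates, of a nondecreasing function vanishing at $0$.

In both cases \eqref{dual} holds and $|F^m-f(y^m)|<\rho(|y^m|)$ for all $m$. Lemma~\ref{lem:path} gives a network and distinct nonzero points $\tilde y^m$ with $|(L\tilde y)^m-f(\tilde y^m)|<\rho(|\tilde y^m|)$. Take smooth functions $0\le\chi_m\le1$ with small disjoint supports and $\chi_m(\tilde y^m)=1$. For small $z$, the map
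\[
h_z=\sum_m\big((L\tilde y)^m-f(\tilde y^m)-z^m\big)\chi_m
\]
belongs to $H_\rho$. The maps $f_z=f+h_z$ satisfy \eqref{resid} with $y(z)=\tilde y$ and fixed conductances. Lemma~\ref{lem:exact} produces a nonzero steady state, contrary to Item~1.

\emph{Step 2: the smallest attracting box.} Fix $B$, and consider all solutions described in Item~2 with $h\in H_{\rho/6}$. Call a box $Q\subset B$ \emph{attracting} if for every $\eps>0$ there are $T,\delta>0$ such that all these solutions satisfy
\[
t\ge T,\quad\operatorname*{ess\,sup}_{t'\le t}\|w(t')\|_1\le\delta\quad\Longrightarrow\quad\int_\Omega\dist(x(l,t),Q)\,dl\le\eps.
\]
The box $B$ is attracting. Boxes satisfy $\dist(y,Q\cap Q')\le\dist(y,Q)+\dist(y,Q')$, so finite intersections of attracting boxes are attracting. The intersection $Q$ of all attracting boxes is a Hausdorff limit of finite intersections, and hence is attracting too. We claim that $Q=\{0\}$.

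Otherwise, take $\lambda$ from Step~1. Suppose first that each $\lambda_i$ vanishes in the relative interior of the $i$th interval of $Q$. Some $\lambda_i$ is then nonzero at a nonzero endpoint, say at an upper endpoint $b>0$. By \eqref{weak} and continuity, $f_i(y)\le-\rho(|y|)/2$ on the face $y_i=b$. Thus $f_i(y)\le-\rho(|y|)/3$ on $Q\cap\{y_i>b'\}$ for some $b'\in(0,b)$. In this case replace $\lambda$ by $1_{\{y_i>b'\}}e_i$.

In either case, \eqref{weak} now holds with $1/3$ in place of $1/2$, and
\[
Q'=\{y\in Q:V(y)=0\}
\]
is a box strictly smaller than $Q$. Outside $Q$, redefine $\lambda$ by composing it with the projection onto $Q$. Since $f$ and $\rho$ are Lipschitz on $B$, for $y\in B$ and $h\in H_{\rho/6}$ we get
\[
\lambda(y)\cdot(f+h)(y)\le-\tfrac16\rho(|y|)|\lambda(y)|+C\dist(y,Q).
\]
We have $0\le V(y)\le|\lambda(y)||y|$, and both factors are bounded on $B$. So for each $\eps>0$ there is $c_\eps>0$ with $\frac16\rho(|y|)|\lambda(y)|\ge c_\eps(V(y)-\eps)$ on $B$. Lemma~\ref{lem:chain} gives
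\[
\dot Z\le-c_\eps(Z-\eps)+C\int_\Omega\dist(x,Q)\,dl+C\|w\|_1.
\]
Because $Q$ is attracting and $Z$ is bounded, $Z\le2\eps$ for all large $t$ and small inputs, uniformly over the solutions. By compactness, for each $\eta>0$ there is $C_\eta$ with
\[
\dist(y,Q')\le\eta+C_\eta\big(V(y)+\dist(y,Q)\big),\qquad y\in B.
\]
Hence $Q'$ is attracting, a contradiction.

\emph{Step 3: the ISS estimate.} Let $\omega(t,\delta)$ be the supremum of $\|x(t')\|_1$ over $t'\ge t$ and over the solutions with inputs of size at most $\delta$. It is bounded, and by Step~2 it tends to $0$ as $(t,\delta)\to(\infty,0)$. Hence
\[
\omega(t,\delta)\le\omega(t,1/t)+\omega(1/\delta,\delta)\le\omega_1(t)+\omega_2(\delta)
\]
for some $\omega_1\in\mathcal L$ and $\omega_2\in\K$. Gronwall's inequality also gives $\|x(t)\|_1\le Ce^{Ct}(\|x(0)\|_1+\delta)$. Choose $\theta\in\K$ with $\theta(r)\ge\sup_t\min\{Ce^{Ct}r,\omega_1(t)\}$. The two estimates combine to
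\[
\|x(t)\|_1\le\sqrt{\theta(\|x(0)\|_1)\,\omega_1(t)}+\theta(\delta)+\omega_2(\delta).
\]
This is \eqref{iss} for $p=1$. For other $p$, use $\|\cdot\|_1\le\|\cdot\|_p$ and $\|x\|_p\le C\|x\|_1^{1/p}$.
\end{proof}

\begin{remark}
Assume \eqref{open}, and suppose that in some medium the unforced system has a bounded global solution that does not tend to zero in $L_1$. A limit cycle of $\dot y=f(y)$ is enough. By Theorem~\ref{thm:pattern}, an arbitrarily small change of $f$ then gives a nonzero steady state in a regular medium. If $0$ is the only zero of $f$, we can take $\rho(|y|)<|f(y)|$ for $y\ne0$, and this steady state is nonconstant.
\end{remark}

\section{ISS of interconnections: $L_\infty$ state space}\label{sec:sup}

In this section $v=0$ and $|\cdot|$ is the maximum norm. For $b=(b_{i,+},b_{i,-})_{i=1}^N\in\R_+^{2N}$, let $B(b)=\prod_i[-b_{i,-},b_{i,+}]$. The largest outward velocity on the face $j=(i,\pm)$ is
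\[
g_{i,\pm}(b)=\max\{\pm f_i(y):y\in B(b),\ y_i=\pm b_{i,\pm}\}.
\]
The map $g$ is locally Lipschitz, and $g_j$ is nondecreasing in $b_k$ for $k\ne j$. Thus $g_j$ describes the decay of one subsystem under the worst admissible values of the others.

\begin{theorem}\label{thm:sup}
The following are equivalent.
\begin{enumerate}
\item System \eqref{sys} is ISS in $L_\infty$ over $\mathcal R$.
\item There is $\gamma\in\K$ such that the small-gain condition
\begin{equation}\label{sg}
g(b)\ge-r\one\quad\Longrightarrow\quad|b|\le\gamma(r)
\end{equation}
holds for all $b\in\R_+^{2N}$ and $r\ge0$.
\item There are $\psi\in\Kinf^{2N}$ and $\rho\in\Kinf$ with $g(\psi(r))\le-\rho(r)\one$ for all $r\ge0$.
\item System \eqref{sys} is ISS in $L_\infty$ over $\mathcal M$.
\end{enumerate}
\end{theorem}

Item~3 expresses the existence of a max-type Lyapunov function $\max_iV_i(y_i)$, where $V_i(\pm r)=\psi_{i,\pm}^{-1}(r)$ for $r\ge0$. Its sublevel sets are the boxes $B(\psi(r))$. The passage from Item~2 to Item~4 follows known ideas \cite{DRW10,DIRR15,CCS77}. The new implication is $1\Rightarrow2$.

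\begin{proof}
$1\Rightarrow2$. Let $\beta,\gamma$ be as in \eqref{iss}. By continuity it suffices to treat the case where all $b_j>0$, $r>0$ and all $g_j(b)>-r$. In the relative interior of each face $j$, choose a point $y^j$ at which the outward velocity exceeds $-r$. Add the point $y^0=0$, and call these $2N+1$ indices \emph{types}.

For each type $j$ and coordinate $k$, there are a type $\nu(j,k)$, a rate $q_{jk}\ge0$ and an input $|w_k^j|\le r$ such that
\begin{equation}\label{bal}
q_{jk}\big(y_k^{\nu(j,k)}-y_k^j\big)+f_k(y^j)+w_k^j=0.
\end{equation}
For $j=0$, take zero rate and input. Let $j=(i,+)$; lower faces are symmetric. If $k\ne i$, then $-b_{k,-}<y_k^j<b_{k,+}$, so one of the types $(k,\pm)$ works with zero input. If $k=i$ and $f_i(y^j)\ge0$, type $0$ works with zero input. In the remaining case take zero rate and $w_i^j=-f_i(y^j)$.

We unfold these relations into a tree. Its cells are the words of length at most $H$ in the letters $1,\dots,N$. The empty word has a type $j$ with $b_j=|b|$. If the word $m$ has type $j$, then $mk$ has type $\nu(j,k)$. Give the edge $\{m,mk\}$ conductance $\pi_mq_{jk}$ for subsystem $k$, and zero for the others. Let the volume of a word of length $d$ be proportional to $\Lambda^d$. Each cell starts at the point of its type and receives the input of its type.

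By ISS, solutions of \eqref{sys} in regular media with these step functions as data stay in a fixed cube. Enlarge it to contain $B(b)$. We may change $f$ outside this cube to make it bounded and globally Lipschitz. We claim that the solution of the network equation $\dot Y=-LY+f(Y)+w$ satisfies
\begin{equation}\label{netiss}
|Y^m(T)|\le\beta(|b|,T)+\gamma(r)\qquad\text{for all $m$ and }T>0.
\end{equation}
First make the zero conductances slightly positive, and approximate the network by Lemma~\ref{lem:res}. For $t>0$, the function $\phi_t(\xi)=e^{t-t/\xi}$, $\phi_t(0)=0$, is continuous on $[0,1]$. So the diffusion semigroups $\phi_t(R_a)$ converge to $\phi_t(R_\kappa)=e^{-tL_\kappa}P$. By variation of constants and Gronwall's inequality, the solutions of \eqref{sys} converge to $Y$ in $L_2$ at time $T$. The bound \eqref{netiss} passes to this limit. It persists when the added conductances tend to zero.

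Now let $\Lambda\to\infty$. The influence of a cell $m$ on $mk$ has rate $q_{jk}/\Lambda$ and disappears, while \eqref{netiss} remains valid. In the limit system, let $\Delta_d(t)$ be the maximum of $|Y^m(t)-Y^m(0)|$ over words of length at most $d$. By \eqref{bal},
\[
\Delta_d(t)\le C\int_0^t\Delta_{d+1}\,dt'\quad(d<H),\qquad\Delta_H(t)\le C\int_0^t(1+\Delta_H)\,dt',
\]
with $C$ independent of $H$. Hence $\Delta_0(T)\le e^{CT}(CT)^H/H!$. Apply \eqref{netiss} to the empty word, and let first $H\to\infty$ and then $T\to\infty$. This gives $|b|\le\gamma(r)$.

$2\Rightarrow3$. For $r>0$, the set $\{b:g(b)\ge-r\one\}$ contains $0$, is compact, and is closed under componentwise maxima. Let $\bar b(r)$ be its greatest element. Then $g(\bar b(r))=-r\one$, since otherwise one component could be increased.

All components of $\bar b(r)$ are positive, because $b_j=0$ implies $g_j(b)\ge0$. They increase strictly with $r$, by the monotonicity of $g_j$ in the other components. They tend to $0$ as $r\to0$, by \eqref{sg}. They tend to infinity as $r\to\infty$, because $-r\ge\pm f_i(\pm\bar b_{i,\pm}(r)e_i)$.

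For $k\in\mathbb Z$, solve $\dot b=g(b)+2^k\one$ starting at $\bar b(2^{k+1})$. By Proposition~\ref{prop:Kamke}, the solution is nonincreasing and stays above $\bar b(2^k)$. Its limit is an equilibrium, and so equals $\bar b(2^k)$. Its closed orbit, traversed backwards, is a continuous nondecreasing arc from $\bar b(2^k)$ to $\bar b(2^{k+1})$ on which $g\le-2^k\one$.

Take a convex combination of this arc and the straight segment with the same endpoints, giving the segment a small positive weight. The new arc is strictly increasing in every component and satisfies $g\le-2^{k-1}\one$. Joining these arcs over $k\in\mathbb Z$ gives $\psi$ and $\rho$.

$3\Rightarrow4$. Reparametrize so that $\sum_j\psi_j(r)=r$. Each $\psi_j$ is then $1$-Lipschitz. Let $\bar w$ bound $|w|$ on the time interval considered. Define
\[
\dot r_0=-\tfrac12\rho(r_0),\quad r_0(0)=\max_j\psi_j^{-1}(\|x(0)\|_\infty),\qquad r(t)=\max\{r_0(t),\rho^{-1}(2\bar w)\}.
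\]
Then $b(t)=\psi(r(t))$ satisfies $\dot b\ge g(b)+\bar w\one$ almost everywhere. Let $\Pi_t$ be the projection onto $B(b(t))$, and put $\zeta=x-\Pi_tx$. Where $\zeta_i\ne0$, the point $\Pi_tx$ lies on the corresponding face. Testing the $i$th equation with $\zeta_i$ therefore gives
\[
\frac12\frac d{dt}\|\zeta_i\|_2^2\le\int_\Omega|\zeta_i|\,|f_i(x)-f_i(\Pi_tx)|\,dl.
\]
Since $\zeta(0)=0$, Gronwall's inequality gives $\zeta=0$. Thus $\|x(t)\|_\infty\le r_0(t)+\rho^{-1}(2\bar w)$, which is an ISS estimate.

The implication $4\Rightarrow1$ is immediate.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1: Turing instability in heterogeneous media}

For a real $N\times N$ matrix $A$, put
\[
\mu(A)=\inf_W\max_{y\ne0}\frac{y^\top WAy}{y^\top Wy},
\]
where $W$ ranges over the positive diagonal matrices. Diagonal stability of $A$ means $\mu(A)<0$.

\begin{theorem}\label{thm:linear}
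The supremum, over all regular media, of the real parts of the eigenvalues of
\[
x\mapsto\big(\dv(a_i\nabla x_i)\big)_{i=1}^N+Ax
\]
with Neumann boundary conditions equals $\mu(A)$. It is approached by real eigenvalues.
\end{theorem}

\begin{proof}
Testing the eigenvalue equation with $W\bar x$ gives the upper bound. For the lower bound we may assume that $A$ is irreducible. Indeed, in block triangular form the off-diagonal blocks can be made small by diagonal scaling, so $\mu(A)$ is at most the largest value of $\mu$ on the diagonal blocks. Moreover, every eigenvalue of a diagonal block of the operator is an eigenvalue of the whole operator.

Let $\nu<\mu(A)$ be such that $A'=A-\nu I$ is invertible. As in \cite{BBP78}, there is a positive definite symmetric $X$ with $(A'X)_{ii}>0$ for all $i$. Otherwise, separation gives a nonzero diagonal $W\ge0$ for which $WA'+A'^\top W$ is negative semidefinite. If $W_{jj}=0$, the $j$th column of this matrix vanishes, so $W_{ii}A'_{ij}=0$ for all $i$. Irreducibility therefore forces $W$ to be positive definite, which contradicts $\nu<\mu(A)$.

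Consider the uniform distribution on the ellipsoid $y^\top X^{-1}y\le1$. Put $b_i=\sqrt{X_{ii}}$ and $c_i=(A'X)_{ii}/X_{ii}>0$. The section $y_i=r$ has centroid $rXe_i/X_{ii}$. Hence
\[
\mathbb E\big[(A'y)_i1_{\{y_i>r\}}\big]=c_i\,\mathbb E\big[y_i1_{\{y_i>r\}}\big]>0,\qquad|r|<b_i.
\]
The section $y_i=b_i$ is one point, at which $(A'y)_i>0$. So for some $\delta>0$ we have $\pm(A'y)_i>0$ on the caps $\pm y_i\ge b_i-\delta$.

Let $y^1,\dots,y^M$ consist of $M/2$ independent samples and their negatives, with equal volumes. Almost surely their $i$th coordinates are distinct for each $i$, and $\sum_mA'y^m=0$. For large $M$, the sum
\[
\sum_{m:\,y_i^m>r}(A'y^m)_i
\]
is positive whenever it involves some but not all of the points. For $|r|\le b_i-\delta$ this follows from the uniform law of large numbers. For other $r$ it follows from the signs on the caps. Formula \eqref{kappa} now gives positive conductances with $Ly=A'y$.

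At this point the derivative of $(y,\kappa)\mapsto L_\kappa y-A'y$ is onto. Variations of $\kappa$ give all vectors with zero mean in each coordinate. Common translations of the $y^m$ give all constant vectors, since $A'$ is invertible. The implicit function theorem therefore provides \eqref{resid} with $f_z(y)=A'y$. By Lemma~\ref{lem:exact}, $\nu$ is an eigenvalue in some regular medium.
\end{proof}

\subsection{Example 2: a loop of three subsystems}

Let $k>0$, $d\ge1$ and $(d_1,d_2,d_3)=(1,1,d)$. Consider \eqref{sys} with
\[
f_i(y)=(Ay)_i=-d_i(y_i+ky_{i-1}),
\]
where indices are taken modulo $3$. This system has three different stability thresholds.

\subsubsection*{The state space $L_\infty$}
Here $g_{i,\pm}(b)=d_i(-b_{i,\pm}+kb_{i-1,\mp})$. If $k<1$, then $g_j(b)\le-(1-k)b_j$ at a largest component $b_j$. If $k\ge1$, then $g(\one)\ge0$. By Theorem~\ref{thm:sup}, diffusion-independent ISS in $L_\infty$ holds exactly when $k<1$. This is the classical small-gain condition.

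\subsubsection*{The state space $L_2$}
With $W=\operatorname{diag}(1/d_i)$ we have $y^\top WAy\le-(1-k/2)|y|^2$. So for $k<2$, Theorem~\ref{thm:Lp} gives ISS in $L_2$ over all media. This is the secant condition used in \cite{JAS08}.

For $k>2$, let $X$ be the positive semidefinite matrix with unit diagonal and all other entries $-1/2$. Every positive diagonal $W$ satisfies
\[
\tr(WAX)=(k/2-1)\sum_iW_{ii}d_i\ge(k/2-1)\tr(WX).
\]
Thus $\mu(A)\ge k/2-1>0$. By Theorem~\ref{thm:linear}, the system is unstable in some regular medium.

\subsubsection*{Constant coefficients}
For constant $a_i$, each Neumann mode has characteristic polynomial $\prod_i(s+\theta_i)+k^3d$ with $\theta_i\ge d_i$, and equality holds for the constant mode. This polynomial is Hurwitz exactly when
\[
(\theta_1+\theta_2)(\theta_2+\theta_3)(\theta_3+\theta_1)>k^3d.
\]
The system is therefore exponentially stable for all constant coefficients exactly when $k^3<2(1+d)^2/d$. For $k=3$ and $d=12$, no constant coefficients destabilize it, but smooth nonconstant ones do.

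\section{Conclusion}\label{sec:conc}

When stability is required for all diffusion coefficients, the two standard constructions of Lyapunov functions lose nothing. Convex sum-type functions certify every integral inequality valid at steady states, and they characterize iISS and ISS in $L_p$ under the hypotheses of Theorem~\ref{thm:Lp}. Max-type functions and the small-gain condition characterize ISS in $L_\infty$. If a sum-type function with a prescribed supply rate does not exist, a steady state shows why.

The scope of these results is limited in three ways. First, the converse statements use coefficients of unbounded contrast that differ between subsystems. Example~2 shows that constant coefficients do not suffice. Second, the test domain must have dimension at least two. The resulting estimates hold on intervals as well, but we do not know an exact criterion for stability on intervals alone. Third, Theorem~\ref{thm:pattern} concerns bounded solutions, and boundedness must be established separately.

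\section*{Appendix}

We collect the standard facts used above.

\begin{proposition}[Embedded balls]\label{prop:balls}
Let finitely many disjoint, smoothly embedded closed $n$-balls lie in a connected open set $O\subset\R^n$, $n\ge2$. Their complement in $O$ is connected, and they lie in the interior of one smoothly embedded closed $n$-ball contained in $O$.
\end{proposition}

\begin{proof}
By the disc and isotopy extension theorems \cite[Chapter 8]{Hir76}, a compactly supported diffeomorphism of $O$ carries them onto small round balls inside a fixed round ball. Both claims are clear in that position.
\end{proof}

\begin{proposition}[Gagliardo--Nirenberg inequality]\label{prop:GN}
If $1/b=1/2-1/(4n)$, then $\|\zeta\|_b\le C\|\zeta\|_2^{3/4}\|\zeta\|_{H^1}^{1/4}$ for all $\zeta\in H^1(\Omega_0)$.
\end{proposition}

\begin{proof}
See \cite{Nir59}.
\end{proof}

\begin{proposition}[Stampacchia's lemma]\label{prop:Stamp}
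Let $\varphi:[K,\infty)\to\R_+$ be nonincreasing, and let $c,b>0$ and $\theta>1$. If $\varphi(k')\le(c/(k'-k))^b\varphi(k)^\theta$ for all $k'>k\ge K$, then $\varphi$ vanishes at $K+c\,2^{\theta/(\theta-1)}\varphi(K)^{(\theta-1)/b}$.
\end{proposition}

\begin{proof}
See \cite[Chapter II, Appendix B]{KS80}.
\end{proof}

\begin{proposition}[Cooperative systems]\label{prop:Kamke}
Let $G$ be locally Lipschitz on the open positive orthant, with $G_j$ nondecreasing in $b_k$ for $k\ne j$. The flow of $\dot b=G(b)$ preserves the componentwise order, and a solution with $\dot b(0)\le0$ is nonincreasing.
\end{proposition}

\begin{proof}
See \cite[Chapter 3]{Smi95}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS13} Z. Aminzare and E. D. Sontag, Logarithmic Lipschitz norms and diffusion-induced instability, \emph{Nonlinear Anal.} 83 (2013).

\bibitem{ASW00} D. Angeli, E. D. Sontag and Y. Wang, A characterization of integral input-to-state stability, \emph{IEEE Trans. Automat. Control} 45 (2000).

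\bibitem{BM26} P. Bachmann and A. Mironchenko, Converse Lyapunov theorem for input-to-state stability of infinite-dimensional systems, arXiv:2611.12601 (2026).

\bibitem{BBP78} G. P. Barker, A. Berman and R. J. Plemmons, Positive diagonal solutions to the Lyapunov equations, \emph{Linear Multilinear Algebra} 5 (1978).

\bibitem{Bro83} R. W. Brockett, Asymptotic stability and feedback stabilization, in \emph{Differential Geometric Control Theory}, Birkh\"auser, 1983.

\bibitem{CS02} M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002).

\bibitem{CCS77} K. N. Chueh, C. C. Conley and J. A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} 26 (1977).

\bibitem{Cro78} G. W. Cross, Three types of matrix stability, \emph{Linear Algebra Appl.} 20 (1978).

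\bibitem{DM13} S. Dashkovskiy and A. Mironchenko, Input-to-state stability of infinite-dimensional control systems, \emph{Math. Control Signals Systems} 25 (2013).

\bibitem{DRW10} S. Dashkovskiy, B. S. R\"uffer and F. Wirth, Small gain theorems for large scale systems and construction of ISS Lyapunov functions, \emph{SIAM J. Control Optim.} 48 (2010).

\bibitem{DIRR15} G. Dirr, H. Ito, A. Rantzer and B. S. R\"uffer, Separable Lyapunov functions for monotone systems: constructions and limitations, \emph{Discrete Contin. Dyn. Syst. Ser. B} 20 (2015).

\bibitem{FL83} M. Feinberg and R. Lavine, Thermodynamics based on the Hahn--Banach theorem: the Clausius inequality, \emph{Arch. Rational Mech. Anal.} 82 (1983).

\bibitem{FHM97} W. Fitzgibbon, S. Hollis and J. Morgan, Stability and Lyapunov functions for reaction-diffusion systems, \emph{SIAM J. Math. Anal.} 28 (1997).

\bibitem{Fus87} G. Fusco, On the explicit construction of an ODE which has the same dynamics as a scalar parabolic PDE, \emph{J. Differential Equations} 69 (1987).

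\bibitem{Hir76} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{IJ09} H. Ito and Z.-P. Jiang, Necessary and sufficient small gain conditions for integral input-to-state stable systems: a Lyapunov perspective, \emph{IEEE Trans. Automat. Control} 54 (2009).

\bibitem{IJDR13} H. Ito, Z.-P. Jiang, S. Dashkovskiy and B. S. R\"uffer, Robust stability of networks of iISS systems: construction of sum-type Lyapunov functions, \emph{IEEE Trans. Automat. Control} 58 (2013).

\bibitem{JAS08} M. R. Jovanovi\'c, M. Arcak and E. D. Sontag, A passivity-based approach to stability of spatially distributed systems with a cyclic interconnection structure, \emph{IEEE Trans. Automat. Control} 53 (2008).

\bibitem{KS80} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{MT93} A. Megretski and S. Treil, Power distribution inequalities in optimization and robustness of uncertain systems, \emph{J. Math. Systems Estim. Control} 3 (1993).

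\bibitem{MI15} A. Mironchenko and H. Ito, Construction of Lyapunov functions for interconnected parabolic systems: an iISS approach, \emph{SIAM J. Control Optim.} 53 (2015); arXiv:1410.3058.

\bibitem{MP20} A. Mironchenko and C. Prieur, Input-to-state stability of infinite-dimensional systems: recent results and open questions, \emph{SIAM Rev.} 62 (2020).

\bibitem{MW18} A. Mironchenko and F. Wirth, Lyapunov characterization of input-to-state stability for semilinear control systems over Banach spaces, \emph{Systems Control Lett.} 119 (2018).

\bibitem{Nir59} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa} (3) 13 (1959).

\bibitem{Smi95} H. L. Smith, \emph{Monotone Dynamical Systems}, American Mathematical Society, 1995.

\bibitem{Son89} E. D. Sontag, Smooth stabilization implies coprime factorization, \emph{IEEE Trans. Automat. Control} 34 (1989).

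\bibitem{SW95} E. D. Sontag and Y. Wang, On characterizations of the input-to-state stability property, \emph{Systems Control Lett.} 24 (1995).

\bibitem{Tur52} A. M. Turing, The chemical basis of morphogenesis, \emph{Philos. Trans. Roy. Soc. London Ser. B} 237 (1952).

\bibitem{Wil72} J. C. Willems, Dissipative dynamical systems, Part I: General theory, \emph{Arch. Rational Mech. Anal.} 45 (1972).

\end{thebibliography}
\end{document}
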